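\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}[section]
\newtheorem{corA}[thmA]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cFb}{\overline{\mathcal F}{}}
\newcommand{\Fb}{\overline{F}{}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\geg}{\mathfrak g}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gz}{\mathfrak z}
\newcommand{\ii}{\mathbf i}
\newcommand{\del}{\partial}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
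\DeclareMathOperator{\Tr}{Tr}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bounded deformations of mixed period maps]
{Bounded Deformations of Mixed Period Maps:\\ a Proof without Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G.~Pearlstein and C.~Peters which
identifies bounded infinitesimal deformations of a mixed period map with flat
horizontal endomorphisms. The curvature of the mixed Hodge metric is replaced by
an induction on the weight, each step of which is a computation in a pure
variation. The plurisubharmonicity hypothesis of the original theorem turns out
to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

All deformations of maps in this paper leave source and target unchanged.
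S.~Arakelov \cite{ara} proved that non-isotrivial families of curves of genus at
least two over a given curve are rigid. G.~Faltings \cite{fal} found that
families of abelian varieties need not be, and described the infinitesimal
deformations of their period maps by monodromy invariant endomorphisms of Hodge
type $(-1,1)$. C.~Peters \cite{pet} extended this description to pure variations
of any weight. His argument follows a pattern due to P.~Griffiths \cite{gri} and
W.~Schmid \cite[\S7]{sch}: curvature makes a Hodge norm plurisubharmonic, a bound
makes it constant, and constancy forces the section to be flat.

On a mixed period domain the curvature has no definite sign, even in horizontal
directions. G.~Pearlstein and C.~Peters nevertheless obtained the following
result. In it, $\geg(\cH)$ is the bundle of infinitesimal automorphisms of the
weight filtration and the graded polarizations, and $\cU^{-1}\geg(\cH)$ is its
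subbundle of horizontal endomorphisms; see Section~\ref{sec:basics}.

\begin{thm*}[{\cite[Theorem 6.2.1]{PP}}]
Consider the period map $F:S\to\Gamma\backslash D$ of an admissible variation
$\cH$ on a quasi-projective manifold.
\begin{enumerate}
\item If the section $\eta$ representing an admissible infinitesimal deformation
of $F$ is bounded in the Hodge norm and is a plurisubharmonic endomorphism, then
it is flat and horizontal. Equivalently, its values are horizontal endomorphisms
commuting with the monodromy.
\item A flat section of $\cU^{-1}\geg(\cH)$ which commutes with the image of
$F_*$, and whose (constant) norm is sufficiently small, deforms $F$ to another
period map.
\end{enumerate}
\end{thm*}

Being a ``plurisubharmonic endomorphism'' means satisfying pointwise conditions
which remove the unwanted terms from a Bochner formula
\cite[Proposition 4.2.2]{PP}. They are verified in six situations in
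\cite[Proposition 4.2.4]{PP}. The proof of (1) rests on the curvature tensor and
the Chern connection of the mixed Hodge metric, computed in \cite{PPcurv}, and on
the decomposition of the Gauss--Manin connection found in \cite{pea}.

\subsection{Main results on deformations of mixed period maps}

We prove the theorem without these three computations, and with fewer hypotheses.

\begin{thm*}[see Theorem~\ref{thm:main}]
Let $F$ be a mixed period map on a quasi-projective manifold. Every horizontal
infinitesimal deformation of $F$ with bounded Hodge norm is flat. Conversely,
every sufficiently small flat horizontal endomorphism $\eta$ is the derivative of
a deformation $e^{t\eta}F$ by period maps.

If $F$ is admissible, the bounded horizontal infinitesimal deformations
correspond bijectively to the monodromy invariant horizontal endomorphisms of one
fiber, and they are all realized in one family with smooth base.
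\end{thm*}

The idea is to treat the summands of $\|\eta\|^2=\sum_q\|\eta^{-1,q}\|^2$ one at
a time, starting from the highest weight. Suppose that $\nabla\eta$ is already
known to lie in $W_k$. Then the Leibniz rule in the pure variation $\gr^W_k$
shows that the summand of weight $k$ is plurisubharmonic, and that its Levi form
dominates the class of $\nabla\eta$ in $\gr^W_k$. This summand is bounded, hence
constant, and so $\nabla\eta$ lies in $W_{k-1}$.

Several ingredients are borrowed. For a single weight the argument is that of
Griffiths, Schmid and Peters. For certain variations with two adjacent weights,
S.~Filip \cite[\S4]{fil} also obtains information on an extension from the
constancy of the norm of a section of a pure Hodge bundle. The deformation
$e^{t\eta}F$ is Faltings' construction, and is the one used in \cite{PP}. What is
added here is Lemma~\ref{lem:key}, which makes the induction work for every
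weight filtration.

\subsection{Structure of the paper}

Section~\ref{sec:basics} fixes notation. The flatness argument is
Section~\ref{sec:DG}; its only global input is the Liouville property of
quasi-projective manifolds. In Section~\ref{sec:defo} we deduce the main theorem,
and add a complement on admissible deformations.

Appendix~\ref{sec:admis} recalls admissibility and the theorem of the fixed part,
which concerns sections already known to be flat. In the proof of the main
theorem it serves only to pass from one fiber to all of $S$, as it does in
\cite{PP}. Neither the proof of flatness nor the construction of $e^{t\eta}F$
uses it.

\section{Mixed period domains and Hodge metrics}\label{sec:basics}

\subsection{Basics on mixed Hodge structure}

Let $(V,W,F)$ be a real mixed Hodge structure, with polarizations $Q_k$ on the
$\gr^W_k$. Its \term{Deligne splitting} (\cite[1.2.11]{del},
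\cite[Theorem 2.13]{CKS}) is $V_\bC=\bigoplus I^{p,q}$, where
\begin{equation}\label{eq:deligne}
I^{p,q}=F^p\cap W_{p+q}\cap\Bigl(\Fb^{q}\cap W_{p+q}
 +\sum_{j\ge1}\Fb^{q-j}\cap W_{p+q-j-1}\Bigr).
\end{equation}
It satisfies $F^p=\bigoplus_{a\ge p}I^{a,b}$ and
$W_k=\bigoplus_{a+b\le k}I^{a,b}$, and is compatible with morphisms, duals and
tensor products. It varies smoothly with $F$, because the dimensions of the sums
and intersections in \eqref{eq:deligne} depend only on the Hodge numbers. We
write $v^{p,q}$ for the components of a vector $v$ and put
\[
U^p=\bigoplus_q I^{p,q}\simeq F^p/F^{p+1}.
\]
The \term{Hodge metric} is the hermitian metric for which the $I^{p,q}$ are
orthogonal and $\|v\|^2=\ii^{p-q}Q_{p+q}([v],\overline{[v]})$ for $v\in I^{p,q}$.
Here $[v]$ is the class of $v$ in $\gr^W_{p+q}$.

We need one consequence of \eqref{eq:deligne}:
\begin{equation}\label{eq:split}
v-v^{p,q}\in \Fb^{q+1}+W_{p+q-1}\qquad\text{for all } v\in U^p\text{ and all } q.
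\end{equation}
Indeed, for $r<q$ we have $I^{p,r}\subset W_{p+q-1}$. For $r>q$, the summand
$\Fb^r\cap W_{p+r}$ in the formula for $I^{p,r}$ lies in $\Fb^{q+1}$. The summand
$\Fb^{r-j}\cap W_{p+r-j-1}$ lies in $\Fb^{q+1}$ if $r-j>q$, and in $W_{p+q-1}$ if
$r-j\le q$.

\subsection{Variations and period maps}

Throughout, $S$ is a connected quasi-projective manifold, and a
\term{variation} is a variation $\cV$ of graded polarized real mixed Hodge
structure. Thus $\cV$ has a flat connection $\nabla$ preserving the real
structure, $W$ and the $Q_k$. If $z$ is a member of a local holomorphic
coordinate system, then on smooth sections
\begin{equation}\label{eq:trans}
\nabla_z\cF^p\subset\cF^{p-1},\quad
\nabla_{\bar z}\cF^p\subset\cF^{p},\quad
\nabla_{\bar z}\cFb^q\subset\cFb^{q-1},\quad
\nabla_z\cFb^q\subset\cFb^{q}.
\end{equation}
The first two relations are Griffiths' transversality and the holomorphy of
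$\cF$, and the other two are their conjugates. The spaces $U^p$ form a smooth
subbundle $\cU^p\cV$.

Fix a variation $\cH$ with reference fiber $(H,W,Q)$ and monodromy group
$\Gamma$. Let $G_\bC$ be the group of automorphisms of $H_\bC$ preserving $W$ and
the $Q_k$, let $G_\bR$ be its group of real points, and let $\geg$ be the Lie
algebra of $G_\bC$. The \term{period domain} $D$ consists of the filtrations
which induce polarized Hodge structures with the given Hodge numbers on the
$\gr^W_k$. It is open in a $G_\bC$-orbit $\check D$; see \cite{pea}. We identify
a \term{period map} $F:S\to\Gamma\backslash D$ with its lift $\tilde S\to D$ to
the universal cover. This lift is holomorphic, equivariant for the monodromy
representation, and satisfies transversality.

The Lie algebra $\geg$ defines a subvariation $\geg(\cH)$ of
$\End\cH=\cH\otimes\cH^*$. Its Hodge metric, for the induced graded
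polarizations, is the tensor product metric $\Tr(\alpha\beta^*)$ used in
\cite{PP}. Its flat sections are the elements of the commutant $\geg^\Gamma$.
The tangent bundle of $D$ pulls back to $\geg(\cH)/\cF^0$, and the horizontal
tangent bundle to $\cF^{-1}/\cF^0$. The latter is isomorphic, as a smooth bundle,
to the bundle $\cU^{-1}\geg(\cH)$ of \term{horizontal endomorphisms}.

\section{Differential geometry}\label{sec:DG}

\subsection{Plurisubharmonicity in one weight}

Let $\cV$ be any variation on $S$.

\begin{dfn}
A smooth section $\eta$ of $\cU^p\cV$ is \term{Higgs-closed} if, for all local
coordinates $z$,
\begin{equation}\label{eq:closed}
\nabla_z\eta\in\cF^p,\qquad \nabla_{\bar z}\eta\in\cF^{p+1}.
\end{equation}
\end{dfn}

In other words, the class of $\eta$ in $\cF^p/\cF^{p+1}$ is killed by the Higgs
field and is holomorphic.

\begin{lemma}\label{lem:key}
Let $\eta$ be a Higgs-closed section of $\cU^p\cV$ such that $\nabla\eta$ takes
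values in $W_k$, and put $q=k-p$. Then
\[
\del_z\del_{\bar z}\|\eta^{p,q}\|^2\ \ge\
\|[\nabla_z\eta]\|^2+\|[\nabla_{\bar z}\eta]\|^2,
\]
where brackets denote classes in $\gr^W_k$.
\end{lemma}

\begin{proof}
Replace $\cV$ by $\cV/W_{k-1}$, so that $W_k$ is a pure polarized variation of
weight $k$. Put $x=\eta^{p,q}$ and $y=x-\eta$. Then $x$ is a section of $W_k$ of
type $(p,q)$, and $y$ is a section of $\cFb^{q+1}$ by \eqref{eq:split}. Set
\[
a=\nabla_z\eta,\qquad b=\nabla_{\bar z}\eta,\qquad
c=\nabla_z y,\qquad d=\nabla_{\bar z}y .
\]
All four lie in $W_k$, since $\nabla\eta$ and $\nabla x$ do. By
\eqref{eq:closed} and \eqref{eq:trans},
\begin{align*}
a&\in\cF^p, & c&\in\cFb^{q+1}, & a+c&=\nabla_zx\in\cF^{p-1}\cap\cFb^q,\\
b&\in\cF^{p+1}, & d&\in\cFb^{q}, & b+d&=\nabla_{\bar z}x\in\cF^{p}\cap\cFb^{q-1}.
\end{align*}
Subtracting within each row gives $a\in\cFb^q$, $c\in\cF^{p-1}$,
$b\in\cFb^{q-1}$ and $d\in\cF^p$. Hence $a$ and $d$ have type $(p,q)$, while $b$
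has type $(p+1,q-1)$ and $c$ has type $(p-1,q+1)$.

Consider the hermitian form $\pair vw=\ii^{p-q}Q_k(v,\bar w)$ on $W_k$. It is
flat, so $\del_z\pair vw=\pair{\nabla_zv}{w}+\pair{v}{\nabla_{\bar z}w}$, and
likewise for $\del_{\bar z}$. Distinct Hodge types are orthogonal for this form.
It is the Hodge metric in type $(p,q)$, and minus the Hodge metric in the two
adjacent types. Therefore $\del_z\|x\|^2=\pair ax+\pair xd$, and
\[
\del_{\bar z}\del_z\|x\|^2
=\|a\|^2+\|d\|^2+\pair{\nabla_{\bar z}a}{x}+\pair{x}{\nabla_zd}.
\]
As $\nabla$ is flat, $\nabla_{\bar z}a=\nabla_zb$ and
$\nabla_zd=\nabla_{\bar z}c$. Applying $\del_z$ to $\pair bx=0$ and to
$\pair xc=0$ gives
\[
\pair{\nabla_zb}{x}=-\pair bb=\|b\|^2,\qquad
\pair{x}{\nabla_{\bar z}c}=-\pair cc=\|c\|^2 .
\]
We obtain
\[
\del_z\del_{\bar z}\|x\|^2=\|a\|^2+\|b\|^2+\|c\|^2+\|d\|^2
\ \ge\ \|a\|^2+\|b\|^2. \qedhere
\]
\end{proof}

\begin{rmk}
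The types found above show that $\nabla x=\nabla\eta+\nabla y$ is Deligne's
decomposition $\nabla x=D'x+D''x$ in the pure variation $W_k$; cf.\ \cite{zuc}.
If $\cV$ is pure of weight $k$, then $y=0$ and the last identity is the classical
Bochner formula.
\end{rmk}

\subsection{Bounded sections are flat}

Recall the Liouville property: a bounded plurisubharmonic function on $S$ extends
plurisubharmonically to a smooth compactification, and so is constant by the
maximum principle \cite{lel}.

\begin{prop}\label{prop:flat}
A Higgs-closed section $\eta$ of $\cU^p\cV$ with bounded Hodge norm is flat, and
its norm is constant.
\end{prop}

\begin{proof}
For large $k$, the form $\nabla\eta$ takes values in $W_k$. Whenever this holds,
Lemma~\ref{lem:key} shows that $\|\eta^{p,k-p}\|^2$ is plurisubharmonic, since
every nonzero tangent vector is a coordinate direction. This function is at most
$\|\eta\|^2$, so it is constant. By the lemma again, $\nabla\eta$ takes values in
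$W_{k-1}$. Descending induction on $k$ shows that $\nabla\eta=0$ and that all the
$\|\eta^{p,q}\|$ are constant.
\end{proof}

\section{Deformations of mixed period maps}\label{sec:defo}

\subsection{General set-up}

A \term{deformation} of $F$ over a ball $T$ centered at $0$ is a holomorphic map
$(s,t)\mapsto F_t(s)$ from $\tilde S\times T$ to $D$ such that $F_0=F$ and each
$F_t$ is a period map with the same monodromy representation. It is
\term{horizontal} if transversality also holds along $T$, and \term{admissible}
if each $F_t$ is admissible.

The first order version is a \term{horizontal infinitesimal deformation}. This is
a holomorphic section of $\cF^{-1}\geg(\cH)/\cF^0\geg(\cH)$ such that, for local
holomorphic lifts $\tilde\eta$ to $\cF^{-1}\geg(\cH)$, the filtration
$(1+t\tilde\eta)\cF$ satisfies transversality along $S$ modulo $t^2$. As in
\cite[Proposition 4.2.2 and Remark 6.1.2]{PP}, we identify it with its unique
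representative $\eta$ in $\cU^{-1}\geg(\cH)$. This is the representative of least
norm, so it is bounded as soon as some representative is.

\begin{lemma}\label{lem:closed}
A horizontal infinitesimal deformation $\eta$ is a Higgs-closed section of
$\cU^{-1}\geg(\cH)$, and it commutes with the image of $F_*$.
\end{lemma}

\begin{proof}
Locally $\eta=\tilde\eta+\varphi$, with $\varphi$ a smooth section of
$\cF^0\geg(\cH)$. Thus $\nabla_{\bar z}\eta=\nabla_{\bar z}\varphi\in\cF^0$.
Modulo $t^2$ we have
\[
(1+t\tilde\eta)^{-1}\circ\nabla_z\circ(1+t\tilde\eta)
=\nabla_z+t\,(\nabla_z\tilde\eta),
\]
so transversality means $\nabla_z\tilde\eta\in\cF^{-1}$. Since
$\nabla_z\varphi\in\cF^{-1}$, we get $\nabla_z\eta\in\cF^{-1}$.

Finally, $u=F_*\del_z\in\cU^{-1}\geg(\cH)$ is the map which $\nabla_z$ induces on
$\gr_\cF\cH\simeq\bigoplus\cU^p\cH$. So $[u,\eta]$ is the $\cU^{-2}$-component of
$\nabla_z\eta=\nabla_z\circ\eta-\eta\circ\nabla_z$, and this component vanishes.
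\end{proof}

\begin{lemma}\label{lem:exp}
There is an $\varepsilon>0$, depending only on $D$, with the following property.
If $v$ is a flat section of $\geg(\cH)$ and $\|v\|<\varepsilon$ on $S$, then
$e^vF$ is a period map $S\to\Gamma\backslash D$. It is admissible if $F$ is.
\end{lemma}

\begin{proof}
On $\tilde S$ the operator $e^v$ is a constant element of $G_\bC$ commuting with
$\Gamma$. So $e^vF:\tilde S\to\check D$ is holomorphic, equivariant and satisfies
transversality.

Whether $e^vF(s)$ lies in $D$ is decided on the $\gr^W_k$, and passing to
$\gr^W_k$ does not increase $\|v\|$. To find $\varepsilon$ we may thus assume
that $D$ is pure. At one point $F'\in D$, openness of $D$ gives an $\varepsilon$
such that $e^wF'\in D$ for all $w\in\geg$ with $\|w\|_{F'}<\varepsilon$. The same
$\varepsilon$ works at every point, since in the pure case $G_\bR$ acts
transitively on $D$ and $\|gwg^{-1}\|_{gF'}=\|w\|_{F'}$ for $g\in G_\bR$.

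As for admissibility (see Appendix~\ref{sec:admis}), $W$ and the monodromy
logarithms $N$ are unchanged. Since $e^v$ commutes with $N$, a limit filtration
$F_\infty$ of $F$ gives the limit filtration $e^vF_\infty$ of $e^vF$.
\end{proof}

\subsection{Main results}

\begin{thm}[Main Theorem]\label{thm:main}
Let $F:S\to\Gamma\backslash D$ be the period map of a variation $\cH$ on a
connected quasi-projective manifold, and let $\varepsilon$ be as in
Lemma~\ref{lem:exp}.
\begin{enumerate}
\item A horizontal infinitesimal deformation $\eta$ of $F$ with bounded Hodge
norm is a flat section of $\geg(\cH)$, contained in $\cU^{-1}\geg(\cH)$, of
constant norm. In particular, each $\eta(s)$ is a horizontal endomorphism
commuting with $\pi_1(S,s)$.

\item Conversely, a flat section $\eta$ of $\geg(\cH)$ contained in
$\cU^{-1}\geg(\cH)$ is a horizontal infinitesimal deformation and commutes with
the image of $F_*$. If $\|\eta\|<\varepsilon$ on $S$, then $\|\eta\|$ is
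constant, and $F_t=e^{t\eta}F$ is a horizontal deformation of $F$, over a disk
containing $t=1$, with derivative $\eta$ at $t=0$. It is admissible if $F$ is.

\item Suppose that $F$ is admissible, and fix a base point $o$. Then every flat
section of $\geg(\cH)$ has constant norm, and evaluation at $o$ identifies the
bounded horizontal infinitesimal deformations with
\[
\gz=\geg^\Gamma\cap U^{-1}\geg_{F(o)} .
\]
The maps $e^\eta F$, for $\eta$ in the $\varepsilon$-ball of $\gz$, form an
admissible deformation whose derivative at $0$ is the identity of $\gz$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Combine Lemma~\ref{lem:closed} with Proposition~\ref{prop:flat}, for
$\cV=\geg(\cH)$ and $p=-1$.

(2) The flat section $\eta$ is its own holomorphic lift, and $1+t\eta$ commutes
with $\nabla$. So $\eta$ is a horizontal infinitesimal deformation, and
Lemma~\ref{lem:closed} gives the commutation. If $\|\eta\|<\varepsilon$, the norm
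is constant by (1), and Lemma~\ref{lem:exp} applies to $t\eta$ on the disk
$|t|\,\|\eta\|<\varepsilon$. The derivative of $F_t$ in $t$ is represented by
$\eta$. It is horizontal because
\[
\eta F_t^p=e^{t\eta}\eta F^p\subset e^{t\eta}F^{p-1}=F_t^{p-1}.
\]

(3) By Corollary~\ref{cor:fixed}, the Deligne components of a flat section of
$\End\cH$ are flat and its norm is constant. By (1), evaluation is an injection
into $\gz$. Conversely, an element of $\gz$ extends to a flat section. Those of
its components which vanish at $o$ vanish everywhere, so it lies in
$\cU^{-1}\geg(\cH)$. It has constant norm, and by (2) it is a horizontal
infinitesimal deformation. The last assertion follows from Lemma~\ref{lem:exp}.
\end{proof}

\begin{rmk}[Smoothness]
Theorem~\ref{thm:main} contains both parts of \cite[Theorem 6.2.1]{PP}. Part (3)
also gives the formulation in the introduction of \cite{PP}: a one-to-one
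correspondence, together with smoothness in the sense of
\cite[Remark 6.2.2]{PP}, that is, the absence of obstructions.
\end{rmk}

\begin{exmple}\label{ex:tate}
Boundedness cannot be omitted from (1). Let $H=\bR e_0\oplus\bR e_1$, with
$W_{-2}=\bR e_1$ and graded pieces of types $(0,0)$ and $(-1,-1)$. On $S=\bC$ put
$F^0_t(s)=\bC(e_0+ts\,e_1)$. This is a horizontal deformation of a constant
period map. Its derivative sends $e_0$ to $se_1$, so it has norm $|s|$ and is not
flat. For $t\ne0$ the map $F_t$ is not admissible.
\end{exmple}

\subsection{A complement on admissible deformations}

The following is not needed for Theorem~\ref{thm:main}. It shows that the
boundedness hypothesis holds for the derivative of every admissible deformation,
and that these deformations are all induced from one with a smooth base. Its
proof applies the theorem of the fixed part to the identity map between two
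variations on one local system, a standard device in the pure case; cf.\
\cite[\S7]{sch} and \cite{delfin}. Put $\gq=\bigoplus_{p<0}U^p\geg_{F(o)}$.

\begin{prop}\label{prop:universal}
Let $F_t$ be an admissible deformation of $F$. For $t$ near $0$ there is a unique
$v(t)\in\geg^\Gamma\cap\gq$ with $F_t=e^{v(t)}F$, and $v$ is holomorphic. In
particular, the derivatives of $F_t$ at $t=0$ are represented by flat sections of
constant norm.
\end{prop}

\begin{proof}
Let $A$ be the algebra of endomorphisms of $H_\bC$ commuting with $\Gamma$. By
Corollary~\ref{cor:fixed}, $A=\bigoplus A^p$, where $A^p$ consists of the flat
sections contained in $\cU^p\End\cH$.

Let $\cH_t$ be the variation defined by $F_t$, and let $\pi^p_t$ be the projector
onto $U^p$ for $F_t(o)$. The identity is a flat section of the admissible
variation $\Hom(\cH,\cH_t)$, so its $\cU^0$-component $g_t$ is flat. Thus
$g_t\in A$, and $g_tF^p(s)\subset F_t^p(s)$ for all $p$ and $s$. Evaluation at
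$o$ gives $g_t=\sum_p\pi^p_t\pi^p_0$, which tends to $1$ as $t\to0$. For small
$t$, the inverse function theorem gives $g_t=e^ve^w$ with $v\in A^{<0}$ and
$w\in A^{\ge0}$. Since $e^w$ preserves each $F(s)$, we get $F_t=e^vF$.

The map $v\mapsto e^vF(o)$ on $\bigoplus_{p<0}U^p\End H$ is a standard affine
chart of the flag manifold, in which $D$ coincides with $\gq$ near $0$. So $v$
lies in $\gq$, is unique, and is holomorphic in $t$.
\end{proof}

Consequently, for admissible $F$ and any subspace
$\mathfrak a\subset U^{-1}\geg_{F(o)}$, the derivatives of admissible
deformations whose value at $o$ lies in $\mathfrak a$ correspond bijectively to
$\mathfrak a\cap\geg^\Gamma$. This is the correspondence stated for six types of
variations in \cite[Theorem 6.2.6]{PP}. Example~\ref{ex:tate} shows that here the
admissibility of the $F_t$ has to be assumed, and does not follow from
horizontality alone (compare \cite[Lemma 6.1.1]{PP}).

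\appendix
\section{Admissibility}\label{sec:admis}

Let a variation on the punctured disk have unipotent monodromy $e^N$, and let
$F(\tau)$ be its period map on the upper half-plane. The variation is
\term{admissible} \cite{SZ} if $e^{-\tau N}F(\tau)$ has a limit
$F_\infty\in\check D$ as $\operatorname{Im}\tau\to\infty$, and if the weight
filtration of $N$ relative to $W$ exists. For quasi-unipotent monodromy one
imposes this on a finite cover. A variation on $S$ is admissible if its pullback
to every smooth algebraic curve is admissible at each puncture \cite{kas}. Duals
and tensor products of admissible variations are admissible \cite{SZ,kas}.

\begin{thmA}[Theorem of the fixed part, {\cite[(4.19)]{SZ}}]
The global flat sections of an admissible variation on a smooth connected
algebraic curve carry a mixed Hodge structure for which evaluation at any point
is a morphism of mixed Hodge structures.
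\end{thmA}

\begin{corA}\label{cor:fixed}
If $v$ is a flat section of an admissible variation on $S$, then each $v^{p,q}$
is flat, and $\|v\|$ is constant.
\end{corA}

\begin{proof}
On a curve the first assertion holds because morphisms respect Deligne
splittings. It follows on $S$, since every tangent vector is tangent to a smooth
locally closed algebraic curve. Then $\|v^{p,q}\|^2$ is the value of a flat
hermitian form on a flat section of $\gr^W_{p+q}$, and so is constant.
\end{proof}

\end{document}
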